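\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newenvironment{items}{\begin{enumerate}[{\rm (i)}]}{\end{enumerate}}

\begin{document}

\title{Rank conditions and amenability for algebras,\\ semigroup rings, and Steinberg rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lorensen and \"Oinert determined when a path ring or a Leavitt path ring inherits the strong rank condition from its coefficients. We prove that an arbitrary algebra is amenable exactly when tensoring with it preserves the strong rank condition. For left cancellative semigroups with zero and for ample groupoids, we decide the question for each coefficient ring separately, by a F\o lner condition that also governs amenability over every field. When a graph ring loses the strong rank condition, it contains a free right ideal of rank two. We show that this persists under monomial relations but is false for cancellative semigroups with zero: over any nonzero commutative ring, the condition can first fail at any prescribed rank. Finally, we characterize both rank conditions for amenable groupoids and for row-finite higher-rank graphs without sources.

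\medskip
\noindent{\bf Mathematics Subject Classification (2020)}: 16P99, 16S88, 20M25, 22A22, 43A07

\smallskip
\noindent{\bf Keywords}: strong rank condition, rank condition, amenable algebra, semigroup ring, Steinberg algebra, Kumjian--Pask algebra, free skew field.
\end{abstract}

\section{Introduction}

A ring $R$ satisfies the \emph{strong rank condition} if no right module map $R^{n+1}\to R^n$ is injective, and the \emph{rank condition} if no map $R^n\to R^{n+1}$ is surjective, for any $n\geq 1$. Let $E$ be a directed graph with finitely many vertices, and let $B$ be its path ring, Cohn path ring, or Leavitt path ring over a ring with the strong rank condition. Lorensen and \"Oinert \cite[Theorems 1, 2, 4.8, 4.12]{LO} showed that a single condition on $E$, depending on the type of ring, is equivalent to each of three properties: $B$ satisfies the strong rank condition; $B^2$ does not embed in $B$; the corresponding algebra over a field is amenable. Their proofs analyze the cycles of $E$. In this paper we determine how much of their result survives when there is no graph.

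Our first theorem removes the graph altogether. The rings above all have the form $R\otimes_\Z A$ with $A$ free as an abelian group, so they fall under the case $\mathfrak o=\Z$. When $\mathfrak o$ is a field, the theorem characterizes amenability for all unital algebras.

\begin{thm}\label{t:tensor}
Let $\mathfrak o$ be a principal ideal domain with field of fractions $\K$, and let $A$ be an $\mathfrak o$-algebra that is free as an $\mathfrak o$-module. Let $D$ be the free skew field over $\K$ on a countably infinite set. The following are equivalent.
\begin{items}
\item $R\otimes_{\mathfrak o}A$ satisfies the strong rank condition for every $\mathfrak o$-algebra $R$ that does.
\item There is no right module monomorphism $(D\otimes_{\mathfrak o}A)^2\to D\otimes_{\mathfrak o}A$.
\item $\K\otimes_{\mathfrak o}A$ is amenable.
\end{items}
When these hold, $R\otimes_{\mathfrak o}A$ also inherits the rank condition from $R$.
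\end{thm}

It is not enough to test (i) on $R=\K$, since $D$ is itself a nonamenable division algebra \cite[Theorem 4]{Elek1}. For graph rings, however, any one coefficient ring with the strong rank condition suffices. We extend this to two large classes. Throughout the paper, $\X$ denotes either
\begin{itemize}
\item a semigroup $S$ with zero that is \emph{left cancellative}, meaning that $sx=sy\neq0$ implies $x=y$, and whose contracted semigroup ring $\Z S$ is unital; or
\item an ample groupoid $\G$, not necessarily Hausdorff, with compact Hausdorff unit space.
\end{itemize}
We write $R\X$ for the contracted semigroup ring or the Steinberg ring \cite{Steinberg1} over an arbitrary ring $R$. Path rings are of the first kind. Leavitt path rings, Cohn path rings, Kumjian--Pask rings, and rings of inverse monoids are of the second. Group rings are of both.

For a semigroup, put $\Sigma:=S$ and $\Omega:=S\setminus\{0\}$. For a groupoid, let $\Sigma$ be the semigroup of compact open bisections and put $\Omega:=\G$. In both cases $\Sigma$ acts on $\Omega$ on the left by partial injections. We say that $\X$ satisfies the \emph{F\o lner condition} if, for every finite $K\subseteq\Sigma$ and every real $p>1$, there is a finite $F\subseteq\Omega$ with
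\begin{equation}\label{e:folner}
|KF|<p\,|F|,
\end{equation}
where $KF\subseteq\Omega$ consists of the products that are defined. For groupoids, this is a form of the fiberwise amenability of Ma and Wu \cite{MW}.

\begin{thm}\label{t:src}
For every ring $R$, the ring $R\X$ satisfies the strong rank condition if and only if $R$ does and $\X$ satisfies the F\o lner condition.
\end{thm}

\begin{thm}\label{t:amen}
For every field $\K$, the following are equivalent.
\begin{items}
\item $\K\X$ is amenable.
\item $\K\X$ satisfies the strong rank condition.
\item $\X$ satisfies the F\o lner condition.
\end{items}
If $\X$ is infinite, then $\K\X$ is exhaustively amenable if and only if the set $F$ in \eqref{e:folner} can always be taken arbitrarily large.
\end{thm}

For groups, the equivalence of (i) and (iii) and the implication (ii)$\Rightarrow$(iii) are due to Bartholdi \cite{B1,B2}. Kropholler and Lorensen \cite{KL} extended the latter to strongly group-graded rings whose base ring is a domain. Our proof of Theorem~\ref{t:src} adapts the counting argument of \cite{B2} to partial injections, and it produces a single matrix with integer coefficients that works over every ring. Herrera and Rubiano \cite{HR} have recently studied amenability of Steinberg algebras through F\o lner subspaces, with criteria for transitive discrete groupoids and for group actions.

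Theorem~\ref{t:src} says nothing about embeddings $(R\X)^2\to R\X$. The full analogue of \cite[Theorem 1]{LO} would assert that one exists whenever the F\o lner condition fails. We prove this for path rings with arbitrary monomial relations, and we disprove it in general.

\begin{thm}\label{t:monomial}
Let $R$ be a ring and $E$ a directed graph with finitely many vertices. Let $P$ be a set of paths that contains the vertices and is closed under taking subpaths. Let $B$ be the quotient of the path ring $RE$ by the span of the paths outside $P$. The following are equivalent.
\begin{items}
\item $B$ satisfies the strong rank condition.
\item $R$ satisfies the strong rank condition, and there is no right module monomorphism $B^2\to B$.
\item $R$ satisfies the strong rank condition, and, for every finite set $K$ of paths of a common positive length, there is an $\alpha\in P$ such that $\kappa\alpha\in P$ for at most one $\kappa\in K$.
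\end{items}
\end{thm}

When $P$ contains every path, this is \cite[Theorem 1]{LO}, with the condition on the graph in a different form. For finitely generated monomial algebras over a field, the combinatorial condition in (iii) appears in the work of Bell and Greenfeld \cite{BG}, who use it to characterize amenability and who find free subalgebras in the nonamenable case.

\begin{thm}\label{t:counter}
Let $R$ be a nonzero commutative ring and $n$ a positive integer. There is a countable semigroup $S$ with zero, cancellative on both sides and with $\Z S$ unital, such that $n$ is the least positive integer for which $(RS)^{n+1}$ embeds in $(RS)^n$.
\end{thm}

Kropholler and Lorensen remark in the introduction to \cite{KL} that they know of no ring in which the strong rank condition first fails at some $n>1$. Theorem~\ref{t:counter} supplies such rings for every $n$. It also shows that the conjecture that $(\Z G)^2$ embeds in $\Z G$ for every nonamenable group $G$ \cite[Conjecture 0.1]{KL} does not extend to cancellative semigroups with zero. Our construction depends on zero products. It does not settle that conjecture, nor the corresponding question for general Steinberg rings.

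Lastly, for Leavitt path rings the two rank conditions obey the same criterion \cite[Theorems 4 and 5]{LO}. This is true for every Hausdorff groupoid that is amenable in the usual topological sense, recalled in Section 6.

\begin{thm}\label{t:rank}
Let $\G$ be an amenable Hausdorff ample groupoid with compact unit space, and let $R$ be a ring. Let $\mathcal C$ be the rank condition or the strong rank condition. Then $R\G$ satisfies $\mathcal C$ if and only if $R$ satisfies $\mathcal C$ and $\G$ has an invariant probability measure.
\end{thm}

In Corollary~\ref{c:kp} we deduce a version of \cite[Theorems 4 and 5]{LO}, including the assertions about rank two, for row-finite higher-rank graphs without sources.

\section{Background and preliminary results}

Rings and ring homomorphisms are unital, and modules are right modules unless we say otherwise. Maps between free modules are written as matrices acting on columns. The strong rank condition implies the rank condition, because epimorphisms onto free modules split. If $R\to B$ is a ring homomorphism, then an epimorphism $R^n\to R^m$ induces an epimorphism $B^n\to B^m$. Hence the rank condition passes from $B$ to $R$.

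An algebra $A$ over a field is \emph{amenable} if, for every finite dimensional subspace $U$ and every $p>1$, there is a finite dimensional subspace $V$ with $\dim UV<p\dim V$. It is \emph{exhaustively amenable} if $V$ can also be made to contain any prescribed finite dimensional subspace. For infinite dimensional $A$, this is equivalent to being able to take $\dim V$ arbitrarily large \cite[Proposition 3.5]{ALLW}.

We regard the elements of $R\X$ as functions $\Omega\to R$. For a semigroup, these are the finitely supported functions. For a groupoid, they are the $R$-linear combinations of characteristic functions of compact open bisections, multiplied by convolution; we identify a bisection with its characteristic function. In either case $\Sigma$ spans $R\X$ and commutes with $R$. For $\sigma\in\Sigma$ we have
\begin{equation}\label{e:action}
(\sigma x)(\omega)=\begin{cases}x(\omega')&\text{if }\omega=\sigma\omega'\text{ with }\omega'\in\Omega,\\ 0&\text{if }\omega\notin\sigma\Omega.\end{cases}
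\end{equation}
For any abelian group $M$, the same formula makes the group $M^{(\Omega)}$ of finitely supported functions $\Omega\to M$ into a left $\Z\X$-module. The source and range maps of a groupoid are denoted by $s$ and $r$, and its unit space by $\G^0$.

The first lemma is a basis-free version of \cite[Proposition 2.20]{LO}, with the same proof.

\begin{lemma}\label{l:transfer}
Let $R\to B$ be a ring homomorphism. Suppose that, for every finite $Z\subseteq B$ and every $p>1$, there are $R$-submodules $V\cong R^v$ and $W\cong R^w$ of $B$ such that $V$ is a direct summand of $B$, $ZV\subseteq W$, and $w<pv$. Then $B$ inherits each of the two rank conditions from $R$.
\end{lemma}

\begin{proof}
Let $n\geq1$ and $p:=(n+1)/n$, so that $nw<(n+1)v$. Given a monomorphism $B^{n+1}\to B^n$, let $Z$ be the set of entries of its matrix. The map restricts to an $R$-module monomorphism $V^{n+1}\to W^n$, so $R$ fails the strong rank condition.

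Given an epimorphism $\phi:B^n\to B^{n+1}$, choose preimages of the standard basis vectors and let $Z$ be the set of their entries. Then $\phi(W^n)\supseteq V^{n+1}$. Composing with a projection onto $V^{n+1}$ gives an $R$-module epimorphism $W^n\to V^{n+1}$, so $R$ fails the rank condition.
\end{proof}

We need two facts about the free skew field $D$, both due to Cohn. First, every full square matrix over the free algebra is invertible over $D$. Second, a $d\times d$ matrix with linear entries that is not full can be brought, by invertible row and column operations over $\K$, to a form with an $i\times j$ block of zeros, where $i+j>d$ \cite[\S4.5 and Corollary 6.3.6]{Cohn}. The following consequence is known; see \cite{FR}.

\begin{lemma}\label{l:cohn}
Let $P_1,\dots,P_t:V\to W$ be linear maps between finite dimensional $\K$-spaces such that $\dim\sum_l P_l(V')\geq\dim V'$ for every subspace $V'$ of $V$. If $z_1,\dots,z_t$ are distinct free generators of $D$, then $\sum_l z_l\otimes P_l:D\otimes V\to D\otimes W$ is injective.
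\end{lemma}

\begin{proof}
Put $d:=\dim W\geq\dim V$. Enlarge $V$ to a space $V\oplus V_1$ of dimension $d$, and extend each $P_l$ by zero. Append to the list a basis of the linear maps $V\oplus V_1\to W$ that vanish on $V$, using new free generators for them. The hypothesis persists, since the images of any subspace not contained in $V$ now span $W$. We may therefore assume that $\dim V=d$.

If $\sum_l z_lP_l$ were not invertible over $D$, then a zero block as above would give a subspace of dimension $j$ that every $P_l$ maps into one subspace of dimension $d-i<j$. This contradicts the hypothesis.
\end{proof}

The next lemma takes the place of \cite[Lemma 2.1]{B2}. Its proof is the familiar isolation argument by sampling at dyadic densities, in the manner of Valiant and Vazirani \cite{VV}.

\begin{lemma}\label{l:isolate}
Let $L$ be a set with $|L|\leq2^{h-1}$, where $h$ is a positive integer. There is a nonempty list $Y_1,\dots,Y_m$ of subsets of $L$ such that each nonempty $I\subseteq L$ satisfies $|Y_i\cap I|=1$ for at least $m/(8h)$ indices $i$.
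\end{lemma}

\begin{proof}
Choose $q$ uniformly from $\{2^{-1},\dots,2^{-h}\}$, and form $Y$ by including each element of $L$ independently with probability $q$. Let $t:=|I|$. One of the $h$ values of $q$ satisfies $1/4<tq\leq1/2$. For that value, the probability that $|Y\cap I|=1$ is
\[tq(1-q)^{t-1}\geq tq(1-tq)\geq1/8.\]
The distribution of $Y$ has rational probabilities, so it is the uniform distribution on a finite list with repetitions.
\end{proof}

If a ring $B$ fails the strong rank condition, let $\nu(B)$ be the least $n\geq1$ such that $B^{n+1}$ embeds in $B^n$. By adding identity maps, composing, and restricting, we see that, for $t>l\geq1$, the module $B^t$ embeds in $B^l$ exactly when $l\geq\nu(B)$. A monomorphism $M_d(B)^{l+1}\to M_d(B)^l$ is the same thing as a matrix defining a monomorphism $B^{d(l+1)}\to B^{dl}$. Hence
\begin{equation}\label{e:nu}
\nu(M_d(B))=\lceil\nu(B)/d\rceil.
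\end{equation}

\section{Tensor products}

\begin{proof}[Proof of Theorem~\ref{t:tensor}]
Write $A_\K:=\K\otimes_{\mathfrak o}A$, and regard $A$ as a subring of $A_\K$. The implication (i)$\Rightarrow$(ii) holds because $D$ is a division ring.

Assume (iii), and let $R$ be an $\mathfrak o$-algebra. Let $p>1$, and let $Z\subseteq R\otimes A$ be finite. Then $Z\subseteq R\otimes U$, where $U$ is the $\mathfrak o$-span of finitely many basis elements of $A$. Choose a finite dimensional subspace $V'$ of $A_\K$ such that $W':=(\K U)V'$ satisfies $\dim W'<p\dim V'$.

Put $V_0:=V'\cap A$ and $W_0:=W'\cap A$. Each lies in the span of finitely many basis elements of $A$, with torsion-free quotient. Since $\mathfrak o$ is a principal ideal domain, $V_0$ and $W_0$ are free direct summands of $A$, of ranks $\dim V'$ and $\dim W'$. Also $UV_0\subseteq W_0$. Lemma~\ref{l:transfer} therefore applies with $V=R\otimes V_0$ and $W=R\otimes W_0$. This proves (i) and the final assertion of the theorem.

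Now suppose that (iii) fails. Some finite dimensional subspace then multiplies the dimension of every finite dimensional subspace by at least a fixed $p>1$. A suitable power $U$ of it satisfies $\dim UV\geq2\dim V$ for all finite dimensional $V\subseteq A_\K$. Take a basis $u_1,\dots,u_t$ of $U$ and distinct free generators $x_1,\dots,x_t,y_1,\dots,y_t$ of $D$. In $D\otimes_\K A_\K=D\otimes_{\mathfrak o}A$, set
\[a:=\sum_l x_l\otimes u_l,\qquad b:=\sum_l y_l\otimes u_l.\]

We claim that $(f,g)\mapsto af+bg$ is injective. It suffices to check this on $D\otimes V^2$ for each finite dimensional $V\subseteq A_\K$. There the map has the form considered in Lemma~\ref{l:cohn}. Its coefficient maps $V^2\to UV$ are $u_l\pi_1$ and $u_l\pi_2$, where $\pi_1,\pi_2$ are the projections. The images of a subspace $V'\subseteq V^2$ under these maps span $U(\pi_1V'+\pi_2V')$, and
\[\dim U(\pi_1V'+\pi_2V')\geq2\dim(\pi_1V'+\pi_2V')\geq\dim V'.\]
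The claim follows from the lemma, so (ii) fails.
\end{proof}

\section{Semigroup rings and Steinberg rings}

We first convert finite subsets of $\Omega$ into submodules of $R\X$.

\begin{lemma}\label{l:lift}
Let $K\subseteq\Sigma$ and $F\subseteq\Omega$ be finite. For every ring $R$, there are $R$-submodules $V\cong R^{|F|}$ and $W\cong R^{|KF|}$ of $R\X$ such that $V$ is a direct summand and $zV\subseteq W$ for every $z$ in the $R$-span of $K$.
\end{lemma}

\begin{proof}
Put $H:=F\cup KF$. It is enough to find elements $u_\omega\in\Sigma$, for $\omega\in H$, with two properties:
\begin{itemize}
\item as a function, $u_\omega$ is $1$ at $\omega$ and $0$ at the other points of $H$;
\item for $\sigma\in K$ and $\omega\in F$, the product $\sigma u_\omega$ is $u_{\sigma\omega}$ if $\sigma\omega$ is defined, and is $0$ otherwise.
\end{itemize}
Indeed, we may then take $V:=\sum_{\omega\in F}u_\omega R$ and $W:=\sum_{\omega\in KF}u_\omega R$. The map $x\mapsto\sum_{\omega\in F}u_\omega x(\omega)$ is a retraction onto $V$.

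For a semigroup, take $u_\omega:=\omega$. For a groupoid, choose a compact open bisection $C_\omega$ containing $\omega$ for each $\omega\in H$. Choose pairwise disjoint compact open neighborhoods $O_x\subseteq\G^0$ of the points $x\in s(H)$, and put $u_\omega:=C_\omega O_{s(\omega)}$. The first property holds. To obtain the second, we shrink the neighborhoods finitely many times.

Let $\sigma\in K$, $\omega\in F$, and $x:=s(\omega)$. If $\sigma\omega$ is undefined, then $x$ lies outside the closed set $s(\sigma C_\omega)$, and we make $O_x$ disjoint from that set. Otherwise $x$ lies in the open set $s(\sigma C_\omega\cap C_{\sigma\omega})$, and we make $O_x$ a subset of it. Then $\sigma C_\omega O_x=C_{\sigma\omega}O_x$.
\end{proof}

The converse directions of Theorems~\ref{t:src} and~\ref{t:amen} rest on the next proposition. The idea of isolating one point of the support and applying a family of linear checks to it comes from \cite{B2}. In place of the generic matrices used there, we use Vandermonde matrices over a cyclotomic ring, a device from secret sharing \cite{DF}.

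\begin{proposition}\label{p:matrix}
Let $K\subseteq\Sigma$ be finite, $p>1$, and $N$ a nonnegative integer. Suppose that $|KF|\geq p|F|$ for every finite $F\subseteq\Omega$ with $|F|>N$. Then there are an integer $n\geq1$ and an $n\times2n$ matrix $T$ over $\Z\X$ with the following property. For every ring $R$, there is a set of at most $N$ points of $\Omega$ outside which every element of the kernel of $T:(R\X)^{2n}\to(R\X)^n$ vanishes.
\end{proposition}

\begin{proof}
We may assume that $K\neq\emptyset$. Choose $j$ so large that $p^j\geq16h$, where $h:=1+\lceil j\log_2|K|\rceil$. Let $L:=K^j\subseteq\Sigma$. Then $|L|\leq2^{h-1}$, and iterating the hypothesis gives
\begin{equation}\label{e:expand}
|LF|\geq16h|F|\qquad\text{whenever }N<|F|<\infty.
\end{equation}
Let $Y_1,\dots,Y_m\subseteq L$ be as in Lemma~\ref{l:isolate}.

Take a prime $q\geq m|L|$ and a primitive $q$th root of unity $\zeta$. For $0<c<q$, the element $(1-\zeta^c)/(1-\zeta)$ is a unit of $\Z[\zeta]$, since $\zeta$ is a power of $\zeta^c$. Hence any two of the $q$ elements $(1-\zeta^a)/(1-\zeta)$, $0\leq a<q$, differ by a unit. Assign distinct such elements $\theta_{i,\sigma}$ to the pairs $(i,\sigma)$ with $1\leq i\leq m$ and $\sigma\in L$.

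Let $M$ be an abelian group and $M':=\Z[\zeta]\otimes M$. For $x=(x_0,\dots,x_{2m-1})$ with entries in $M'^{(\Omega)}$, define
\[(Tx)_i:=\sum_{\sigma\in Y_i}\ \sum_{c=0}^{2m-1}\theta_{i,\sigma}^{\,c}\,\sigma x_c\qquad(1\leq i\leq m).\]
After a choice of $\Z$-basis for $\Z[\zeta]$, this map is given by an $n\times2n$ matrix $T$ over $\Z\X$, where $n:=m(q-1)$. The matrix does not depend on $M$.

We claim that, if $Tx=0$, then the support $F$ of $x$ has at most $N$ points. Suppose that $|F|>N$. For $\omega\in LF$, the set $I_\omega:=\{\sigma\in L:\omega\in\sigma F\}$ is nonempty. Call a triple $(f,i,\sigma)$ \emph{isolated} if $f\in F$, the product $\sigma f$ is defined, and $Y_i\cap I_{\sigma f}=\{\sigma\}$. Isolated triples correspond bijectively to pairs $(\omega,i)$ with $\omega\in LF$ and $|Y_i\cap I_\omega|=1$. By Lemma~\ref{l:isolate} and \eqref{e:expand}, there are at least $2m|F|$ of them. So some $f\in F$ occurs in at least $2m$ isolated triples.

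For each of these triples, \eqref{e:action} gives
\[0=(Tx)_i(\sigma f)=\sum_{c=0}^{2m-1}\theta_{i,\sigma}^{\,c}\,x_c(f).\]
Any $2m$ of these equations form a Vandermonde system whose determinant is a unit of $\Z[\zeta]$. Hence $x_c(f)=0$ for all $c$. This contradicts $f\in F$ and proves the claim.

Finally, suppose that there are distinct points $\omega_0,\dots,\omega_N$ and elements $y_0,\dots,y_N$ of $(R\X)^{2n}$ with $Ty_l=0$ and $y_l(\omega_l)\neq0$. In the groupoid case, replace $y_l$ by its restriction to $s^{-1}(s(\omega_l))$, extended by zero. This function has finite support, and $T$ still annihilates it, since left multiplication preserves source fibers. In either case the $y_l$ are now the components of one element of $(M^{(\Omega)})^{2n}$, with $M=R^{N+1}$. That element is annihilated by $T$ and has more than $N$ points in its support, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:src}]
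The ``if'' part follows from Lemmas~\ref{l:lift} and~\ref{l:transfer}. If $R$ fails the strong rank condition, then a matrix defining a monomorphism $R^{n+1}\to R^n$ acts pointwise, and hence injectively, on $(R\X)^{n+1}$. If the F\o lner condition fails, then Proposition~\ref{p:matrix} with $N=0$ gives a monomorphism $(R\X)^{2n}\to(R\X)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:amen}]
Lemma~\ref{l:transfer} gives (i)$\Rightarrow$(ii), Theorem~\ref{t:src} gives (ii)$\Rightarrow$(iii), and Lemma~\ref{l:lift} gives (iii)$\Rightarrow$(i).

Let $\X$ be infinite. The subspace $V$ in Lemma~\ref{l:lift} has dimension $|F|$. Thus $\K\X$ is infinite dimensional, and it is exhaustively amenable if $F$ can always be taken arbitrarily large. Otherwise the hypothesis of Proposition~\ref{p:matrix} holds for some $K$, $p$, and $N$. Let $U$ be the span of the entries of the resulting matrix $T$. For every finite dimensional $V\subseteq\K\X$, the map $T:V^{2n}\to(UV)^n$ has a kernel of dimension at most $2nN$. Therefore
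\[\dim UV\geq2\dim V-2N\geq\tfrac32\dim V\]
as soon as $\dim V\geq4N$. So $\K\X$ is not exhaustively amenable.
\end{proof}

\begin{example}
Left cancellation cannot be omitted from Theorems~\ref{t:src} and~\ref{t:amen}; for amenability, compare \cite[Example 3.7]{ALM}. Let $G$ be a free group of rank two, and form $S$ by adjoining to it a new identity and a zero. Then $\K S\cong\K G\times\K$ has a one dimensional ideal, so it is amenable and satisfies the strong rank condition. Choose a finite $K\subseteq G$ with $|KF|\geq4|F|$ for all finite $F\subseteq G$. Multiplication by $K$ does not distinguish the two identities, so $|KF|\geq2|F|$ for all finite $F\subseteq S\setminus\{0\}$.
\end{example}

\section{Quotients of path rings}

We begin with monomial relations.

\begin{proof}[Proof of Theorem~\ref{t:monomial}]
We have $B=RS$ for the left cancellative semigroup $S:=P\cup\{0\}$. Thus Theorem~\ref{t:src} gives (i)$\Rightarrow$(ii).

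To prove (iii)$\Rightarrow$(i), assume (iii), so that in particular $P\neq\emptyset$. By Theorem~\ref{t:src}, it suffices to verify the F\o lner condition. Suppose instead that there are a finite $K_0\subseteq P$ and a $p>1$ with $|K_0F|\geq p|F|$ for all finite $F\subseteq P$. Let $c\geq1$ bound the lengths of the paths in $K_0$. Let $Q_i$ be the finite set of paths of length $i$ all of whose edges occur in members of $K_0$, and put
\[n_i(\alpha):=|\{\kappa\in Q_i:\kappa\alpha\in P\}|\qquad(\alpha\in P).\]
Then $\sum_{i\leq cj}n_i(\alpha)\geq|K_0^j\alpha|\geq p^j$ for every $j\geq1$. As $P$ is closed under subpaths, this forces $n_1(\alpha)\geq1$ for every $\alpha\in P$. Consequently $n_i(\alpha)$ is nondecreasing in $i$, and $(cj+1)n_{cj}(\alpha)\geq p^j$. For large $j$ we obtain $n_{cj}(\alpha)\geq2$ for all $\alpha\in P$, contradicting (iii).

To prove (ii)$\Rightarrow$(iii), suppose that $g_1,\dots,g_k$ are distinct paths of a common positive length such that every $\alpha\in P$ has $g_i\alpha\in P$ for at least two indices $i$. In $B$, set
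\[t:=\sum_{i=1}^kg_i,\qquad a:=\sum_{i=1}^kt^ig_i,\qquad b:=\sum_{i=1}^kt^{k+i}g_i.\]
Expand $a$ and $b$ as sums of words in $g_1,\dots,g_k$. A word with $d$ letters and rightmost letter $g_e$ has coefficient $\delta_{d,e+1}$ in $a$ and coefficient $\delta_{d,k+e+1}$ in $b$.

Suppose that $ax+by=0$ with $(x,y)\neq(0,0)$, and let $\alpha$ be a longest path in the union of the supports of $x$ and $y$. Choose $i\neq j$ with $g_i\alpha,g_j\alpha\in P$. Fix $d\geq1$. For each $e\in\{i,j\}$, there is a word $w_e$ with $d$ letters and rightmost letter $g_e$ such that $w_e\alpha\in P$.

The coefficient of $w_e\alpha$ in $ax+by$ is a sum over factorizations $w_e\alpha=w\gamma$, where $w$ is a word and $\gamma$ lies in the support of $x$ or $y$. Since $\gamma$ is no longer than $\alpha$, either $\gamma=\alpha$ and $w=w_e$, or $\alpha=w'\gamma$ and $w=w_ew'$ for a nonempty word $w'$. In the second case, neither the number of letters of $w$ nor its rightmost letter depends on $e$. The total contribution $\pi_d$ of that case is therefore the same for $e=i$ and $e=j$, and
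\[\delta_{d,e+1}\,x(\alpha)+\delta_{d,k+e+1}\,y(\alpha)+\pi_d=0\qquad(e=i,j).\]
Subtract these two equations. Taking $d=i+1$ gives $x(\alpha)=0$, and taking $d=k+i+1$ gives $y(\alpha)=0$. This contradiction shows that $(x,y)\mapsto ax+by$ is injective.
\end{proof}

We now allow relations that identify two paths, and we prove Theorem~\ref{t:counter}. The plan is to place solutions of every system of $m$ equations in $m+1$ unknowns inside one semigroup ring, while keeping the semigroup uniformly expanding. Fix $m\geq1$, put $k:=3m+2$, and let $\Gamma$ be the free monoid on $g_1,\dots,g_k$.

\begin{definition}
A \emph{tower of height $h\geq0$} is a disjoint union $\Phi=\Phi_0\sqcup\dots\sqcup\Phi_h$ of nonempty finite sets, together with partial injections $g_1,\dots,g_k$ of $\Phi$. These are undefined on $\Phi_h$, send points of $\Phi_j$ to points of $\Phi_{j+1}$, and satisfy the following conditions.
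\begin{enumerate}[(a)]
\item Every point outside $\Phi_h$ lies in the domains of at least $k-m$ of the $g_i$.
\item Every point lies in the images of at most $m+1$ of the $g_i$.
\item If $u,v\in\Gamma$ and $\phi\in\Phi$, and if $u\phi$ and $v\phi$ are defined and equal, then $u=v$.
\end{enumerate}
The free $R$-module $R\Phi$ is a left $R\Gamma$-module, undefined products being read as zero.
\end{definition}

\begin{lemma}\label{l:tower}
Let $R$ be a commutative domain. For $1\leq j\leq h$, let $c_j\in(R\Gamma)^m$ be a column whose entries are homogeneous of degree $j$. Then there are a tower $\Phi$ of height $h$ and a nonzero $x\in R\Phi_0$ with $c_1x=\dots=c_hx=0$.
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=0$, a single point will do. Let $h\geq1$, and take a tower $\Phi$ of height $h-1$ and an element $x$ that serve for $c_1,\dots,c_{h-1}$.

Write $c_h=\sum_ig_ic_{h,i}$. For $e=(i,\phi)\in\{1,\dots,k\}\times\Phi_{h-1}$, let $d(e)\in R^m$ be the coefficient of $\phi$ in $c_{h,i}x$, and call $i$ the \emph{color} of $e$. A set of such pairs is \emph{rainbow} if its members have distinct colors. We always list a rainbow set in increasing order of color.

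Let $\rho$ be the largest size of a rainbow set whose vectors $d(e)$ are linearly independent over the field of fractions of $R$. Thus $0\leq\rho\leq m$. Fix $\rho$ of the $m$ rows in which one such set has a nonzero minor. For every rainbow set $\tau$ of size $\rho$, let $\Delta(\tau)$ be the minor of $(d(e))_{e\in\tau}$ in those rows, with $\Delta(\emptyset):=1$. If $\sigma=\{e_0,\dots,e_\rho\}$ is rainbow, then
\begin{equation}\label{e:laplace}
\sum_{l=0}^\rho(-1)^l\Delta(\sigma\setminus\{e_l\})\,d(e_l)=0.
\end{equation}
Indeed, each coordinate of the left side is the Laplace expansion of a determinant whose columns are dependent, by the maximality of $\rho$.

We build a tower $\Psi$ of height $h$. Its layers $0,\dots,h-1$ form the disjoint union of copies $\Phi^{\tau,\epsilon}$ of $\Phi$, one for each rainbow set $\tau$ of size $\rho$ and each sign $\epsilon\in\{1,-1\}\subseteq\Z$. Its top layer consists of the pairs $(\sigma,\epsilon)$, where $\sigma$ is a rainbow set of size $\rho+1$ and $\epsilon$ is a sign. This layer is nonempty because $k>m$. For $\phi\in\Phi_{h-1}$, leave $g_i\phi^{\tau,\epsilon}$ undefined if the color $i$ occurs in $\tau$. Otherwise put
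\[g_i\phi^{\tau,\epsilon}:=\bigl(\tau\cup\{(i,\phi)\},\,(-1)^l\epsilon\bigr),\]
where $l$ is the number of members of $\tau$ with color less than $i$.

Condition (a) holds because $\tau$ has at most $m$ colors. Let $\sigma=\{e_0,\dots,e_\rho\}$ with $e_l=(i_l,\phi_l)$. The expressions for $(\sigma,\epsilon)$ as the image of a point under a generator are precisely
\begin{equation}\label{e:preimages}
(\sigma,\epsilon)=g_{i_l}\,\phi_l^{\,\sigma\setminus\{e_l\},\,(-1)^l\epsilon}\qquad(0\leq l\leq\rho).
\end{equation}
The $i_l$ are distinct, so each $g_i$ is injective, and (b) holds. Distinct pairs $(i,\phi)$ from one copy $\Phi^{\tau,\epsilon}$ never have the same image, so (c) for $\Psi$ follows from (c) for $\Phi$.

Now put
\[y:=\sum_{\tau,\epsilon}\epsilon\,\Delta(\tau)\,x^{\tau,\epsilon}\in R\Psi_0.\]
Then $y\neq0$, since some $\Delta(\tau)$ is nonzero and $R$ is a domain. For $j<h$, we have $c_jy=0$ in each copy separately. By \eqref{e:preimages} and the commutativity of $R$, the coefficient of $(\sigma,\epsilon)$ in $c_hy$ is $\epsilon$ times the left side of \eqref{e:laplace}. Hence $c_hy=0$ as well.
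\end{proof}

\begin{proposition}\label{p:monoid}
For every $m\geq1$, there is a countable monoid $S$ with zero, cancellative on both sides, such that, for every nonzero commutative ring $R$, the ring $RS$ fails the strong rank condition and $\nu(RS)>m$.
\end{proposition}

\begin{proof}
There are countably many towers up to isomorphism; take one of each type. To every point in the top layer of each of them, attach a copy of $\Gamma$, identifying that point with the identity of the copy. Let the $g_i$ act on these copies by left multiplication, and let $\Theta$ be the disjoint union of the resulting sets. The $g_i$ are partial injections of $\Theta$, and the conclusions of (a), (b), and (c) hold at all of its points.

Let $S:=\Gamma\sqcup\Theta\sqcup\{0\}$. Products within $\Gamma$ are unchanged. For $u\in\Gamma$ and $\theta\in\Theta$, the product $u\theta$ is given by the action, or is $0$ if the action is undefined. Finally, $\theta1:=\theta$ and $\theta z:=0$ for all $z\neq1$. This multiplication is associative. To see this, consider three factors other than $0$ and $1$. Both bracketings give $0$ unless the first two factors lie in $\Gamma$, and in that case they agree because $\Gamma$ acts. The monoid $S$ is left cancellative because the $g_i$ are injective, and it is right cancellative by (c).

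Let $K:=\{g_1,\dots,g_k\}$. By (a) and (b), which also hold on $\Gamma$,
\[|KF|\geq\frac{k-m}{m+1}\,|F|=2|F|\]
for every finite $F\subseteq S\setminus\{0\}$. By Theorem~\ref{t:src}, the ring $RS$ fails the strong rank condition.

It remains to show that every $m\times(m+1)$ matrix $T$ over $RS$ annihilates a nonzero element of $(R\Theta)^{m+1}$. Since $\Theta\Theta=\{0\}$, we may discard the terms of $T$ that lie in $R\Theta$ and assume that $T$ is a matrix over $R\Gamma$.

Suppose first that $R$ is a domain. The constant term of $T$ is an $m\times(m+1)$ matrix over $R$, so it annihilates some nonzero $\lambda\in R^{m+1}$. Thus $T\lambda=c_1+\dots+c_h$, where $c_j$ is homogeneous of degree $j$. Lemma~\ref{l:tower} gives a tower $\Phi\subseteq\Theta$ of height $h$ and a nonzero $x\in R\Phi_0$ annihilated by every $c_j$. Words of length at most $h$ act on $\Phi_0$ in the same way in $\Phi$ and in $\Theta$. Hence $T(\lambda x)=0$, while $\lambda x\neq0$.

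In general, let $R_0$ be the subring of $R$ generated by the coefficients of $T$. It is nonzero and Noetherian, so it has an associated prime $\mathfrak p$. Thus $R_0/\mathfrak p$ embeds in $R$ as an $R_0$-module. This gives an embedding $(R_0/\mathfrak p)\Theta\to R\Theta$ of left $R_0\Gamma$-modules, which carries a nonzero solution over the domain $R_0/\mathfrak p$ to a nonzero solution over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $S_0$ be the monoid given by Proposition~\ref{p:monoid} for $m=n^2$. Put $N:=\nu(RS_0)>n^2$ and $d:=\lceil N/n\rceil$. Then $nd\geq N$, and
\[(n-1)d\leq(n-1)(N/n+1)=N-N/n+n-1<N.\]
Hence $\lceil N/d\rceil=n$. Let $S$ be the semigroup of $d\times d$ matrices over $S_0$ that have at most one nonzero entry. It is countable and cancellative on both sides, and $\Z S=M_d(\Z S_0)$ is unital. Since $RS=M_d(RS_0)$, equation \eqref{e:nu} gives $\nu(RS)=n$.
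\end{proof}

Commutativity is essential in Proposition~\ref{p:monoid}. By Theorems~\ref{t:tensor} and~\ref{t:amen}, the same monoid has $\nu(DS)=1$ over a free skew field $D$.

\section{Amenable groupoids and Kumjian--Pask rings}

In this section, $\G$ is a Hausdorff ample groupoid with compact unit space. It is \emph{amenable} \cite[Definition 5.6.13]{BO} if, for every compact $C\subseteq\G$ and every $\epsilon>0$, there is a nonnegative $\xi\in C_c(\G)$ such that
\begin{equation}\label{e:reiter}
\Bigl|1-\sum_{s(\beta)=r(\gamma)}\xi(\beta)\Bigr|<\epsilon
\quad\text{and}\quad
\sum_{s(\beta)=r(\gamma)}|\xi(\beta)-\xi(\beta\gamma)|<\epsilon
\qquad(\gamma\in C).
\end{equation}
An \emph{invariant probability measure} is a finitely additive probability measure $\mu$ on the clopen subsets of $\G^0$ with $\mu(s(\sigma))=\mu(r(\sigma))$ for all $\sigma\in\Sigma$. Uniform approximation by locally constant functions defines the integral of a continuous function, and it gives
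\begin{equation}\label{e:transport}
\int\sum_{s(\gamma)=x}\phi(\gamma)\,d\mu(x)=\int\sum_{r(\gamma)=x}\phi(\gamma)\,d\mu(x)\qquad(\phi\in C_c(\G)).
\end{equation}

We use Tarski's theorem \cite[Theorem 9.1]{Wagon}: if an element $u$ of a commutative monoid satisfies $(n+1)u+w\neq nu$ for all $n\geq1$ and all $w$, then some additive map to $[0,\infty]$ sends $u$ to $1$. Consequently, a ring $B$ with the rank condition has a \emph{dimension function}, by which we mean an additive, isomorphism invariant, nonnegative function on finitely generated projective modules that takes the value $1$ on $B$.

The next lemma is an instance of Namioka's standard level set argument.

\begin{lemma}\label{l:namioka}
If $\G$ is amenable and has an invariant probability measure, then $\G$ satisfies the F\o lner condition.
\end{lemma}

\begin{proof}
Let $K\subseteq\Sigma$ be finite and nonempty, and let $0<\epsilon<1/2$. Choose $\xi$ satisfying \eqref{e:reiter} for $C:=\G^0\cup\bigcup_{\sigma\in K}\sigma^{-1}$, and put $\eta(\gamma):=\xi(\gamma^{-1})$. For $\sigma\in K$, define $\phi_\sigma\in C_c(\G)$ by $\phi_\sigma(\gamma):=|\eta(\gamma)-\eta(\sigma\gamma)|$ when $\sigma\gamma$ is defined, and by $0$ otherwise.

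By \eqref{e:reiter}, the sum of $\eta$ over any range fiber exceeds $1/2$, while the sum of $\phi_\sigma$ is less than $\epsilon$. By \eqref{e:transport}, there is therefore an $x\in\G^0$ with
\[\sum_{\sigma\in K}\ \sum_{s(\gamma)=x}\phi_\sigma(\gamma)<2|K|\epsilon\sum_{s(\gamma)=x}\eta(\gamma).\]
For $t>0$, the set $F_t:=\{\gamma\in s^{-1}(x):\eta(\gamma)>t\}$ is finite, and
\[\int_0^\infty|F_t|\,dt=\sum_{s(\gamma)=x}\eta(\gamma),\qquad
\int_0^\infty|\sigma F_t\setminus F_t|\,dt\leq\sum_{s(\gamma)=x}\phi_\sigma(\gamma).\]
Hence $|KF_t|<(1+2|K|\epsilon)|F_t|$ for some $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
The ``if'' part follows from Lemmas~\ref{l:namioka}, \ref{l:lift}, and~\ref{l:transfer}. Suppose that $B:=R\G$ satisfies $\mathcal C$. Then so does $R$, by Theorem~\ref{t:src} or by the homomorphism $R\to B$. In either case $B$ satisfies the rank condition, so it has a dimension function. For a clopen set $O\subseteq\G^0$, let $\mu(O)$ be the dimension of $1_OB$. Left multiplication by $\sigma\in\Sigma$ is an isomorphism $1_{s(\sigma)}B\to1_{r(\sigma)}B$. Thus $\mu$ is an invariant probability measure.
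\end{proof}

Now let $\Lambda$ be a row-finite $k$-graph without sources whose vertex set $\Lambda^0$ is finite. Let $M_1,\dots,M_k$ be its commuting adjacency matrices, so that $M_i(v,w)$ counts the edges of color $i$ with range $v$ and source $w$. The path groupoid $\G_\Lambda$ is Hausdorff, ample, and amenable \cite[\S2 and Theorem 5.5]{KP}, and its unit space is compact. The ring $\Z\G_\Lambda$ is the Kumjian--Pask algebra ${\rm KP}_\Z(\Lambda)$ \cite[Proposition 5.4]{CP}. For any ring $R$, we put ${\rm KP}_R(\Lambda):=R\otimes_\Z{\rm KP}_\Z(\Lambda)\cong R\G_\Lambda$.

\begin{corollary}\label{c:kp}
Let $B:={\rm KP}_R(\Lambda)$, and let $\mathcal C$ be the strong rank condition (respectively, the rank condition). The following are equivalent.
\begin{items}
\item $B$ satisfies $\mathcal C$.
\item $R$ satisfies $\mathcal C$, and there is no monomorphism $B^2\to B$ (respectively, no epimorphism $B\to B^2$).
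\item $R$ satisfies $\mathcal C$, and $M_1,\dots,M_k$ have a common nonzero fixed vector with nonnegative real entries.
\end{items}
\end{corollary}

\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from Theorem~\ref{t:rank}. Assume (iii), and normalize the fixed vector $\tau$ so that its entries sum to $1$. The formula $\mu(Z(\lambda)):=\tau(s(\lambda))$ on cylinder sets is compatible with their subdivision, so it defines a probability measure. This measure is invariant, because every compact open bisection is a finite disjoint union of basic bisections $Z(\lambda,\lambda')$ with $s(\lambda)=s(\lambda')$. Theorem~\ref{t:rank} gives (i).

Assume (ii). In either case there is no epimorphism $B\to B^2$. Let $E$ be the directed graph on $\Lambda^0$ with an edge from $r(\lambda)$ to $s(\lambda)$ for each $\lambda$ of degree $(1,\dots,1)$. Its adjacency matrix is $M:=M_1\cdots M_k$. The Kumjian--Pask relations in that degree give a ring homomorphism from the Leavitt path ring $L:=L_\Z(E)$ to $B$. Hence there is no epimorphism $L\to L^2$. By \cite[Theorem 5]{LO}, this implies that $L$ satisfies the rank condition.

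Choose a dimension function for $L$, and let $\tau(v)$ be the dimension of $vL$. Since $vL\cong\bigoplus_w(wL)^{M(v,w)}$, we have $M\tau=\tau$. So the closed cone of nonnegative fixed vectors of $M$ is nonzero. Each $M_i$ preserves this cone and annihilates none of its nonzero elements. Brouwer's theorem gives an eigenvector of $M_1$ in the cone, with an eigenvalue $\lambda_1>0$. Intersect the cone with that eigenspace, and repeat the argument for $M_2,\dots,M_k$. We obtain a nonzero $\tau'\geq0$ with $M_i\tau'=\lambda_i\tau'$, where $\lambda_i>0$ and $\lambda_1\cdots\lambda_k=1$.

Let $\tau'(v)$ be the least positive entry of $\tau'$. The number $\lambda_i\tau'(v)=\sum_wM_i(v,w)\tau'(w)$ is positive, and the $M_i(v,w)$ are nonnegative integers, so it is at least $\tau'(v)$. Thus every $\lambda_i\geq1$, and so every $\lambda_i=1$. This proves (iii).
\end{proof}

We end by examining the amenability hypothesis in Theorem~\ref{t:rank}.

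\begin{example}
A nonabelian free group, viewed as a groupoid with one unit, has an invariant probability measure, but its group algebras fail the strong rank condition.

For the rank condition we appeal to the recent preprint \cite{OAI}, on which nothing else in this paper depends. It provides a field $\K$ and a finitely presented group $G$ with elements $a,b\in\K G$ such that $ab=1\neq ba$. By \cite{Elek2}, the group $G$ has a free minimal action on the Cantor set that preserves a probability measure. The Steinberg algebra $B$ of the transformation groupoid is simple \cite{Steinberg2} and contains $\K G$. Hence $B\cong B\oplus Q$ for a nonzero projective module $Q$. By simplicity, $B$ is a direct summand of some $Q^l$. So $B^2$ is a direct summand of $B\oplus Q^l\cong B$, and $B$ fails the rank condition despite the invariant measure.
\end{example}

\end{document}
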